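\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cond}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\sss}{\scriptscriptstyle}
\DeclareMathOperator{\atanh}{atanh}
\newcommand{\phid}{\varphi^{\rm\sss an,d}}
\newcommand{\phiD}{\varphi^{\rm\sss an,D}}
\newcommand{\bcd}{\beta_c^{\rm\sss an,d}}
\newcommand{\bcD}{\beta_c^{\rm\sss an,D}}
\newcommand{\bb}{\bar\beta_c}

\begin{document}

\title[Annealed Ising model on configuration models]{Critical value and universality classes of the annealed Ising model on configuration models}
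\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We determine the critical value of the annealed Ising model on the configuration model with i.i.d.\ degrees, for every degree distribution with an exponential moment. Can, Giardin\`a, Giberti and van der Hofstad proved an upper bound $\bb$ on this value. They conjectured that the bound is exact and that the transition is always of Curie--Weiss type. We prove both conjectures for log-concave degree distributions and for degrees bounded by $8$, and we show that both fail once degree $9$ is allowed. The optimal general statement is $\log\cosh\bb<\beta_c\le\bb$. The transition is either of first order, or continuous with magnetization exponent $1/(2m)$ for an integer $m\ge1$, and all these cases occur. For deterministic non-constant degrees, we prove that the quenched and annealed pressures differ, except at zero field and $\beta\le\beta_c$.

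\medskip
\noindent{\em Keywords}: Annealed Ising model, configuration model, first-order phase transition, multicritical point.

\section{Motivation and results}

A spin system on a random graph can be studied on a typical realization of the graph (the {\em quenched} setting), or after averaging the Boltzmann weights over the graph (the {\em annealed} setting). For the ferromagnetic Ising model on locally tree-like graphs, the quenched pressure was found by Dembo and Montanari \cite{DM}, and the quenched critical exponents by Dommers, Giardin\`a and van der Hofstad \cite{DGH}. On random regular graphs, annealing does not change the pressure \cite{DMSS,Can19}, and the annealed transition is of Curie--Weiss type \cite{Can17,BRW}.

General degrees were treated by Can, Giardin\`a, Giberti and van der Hofstad \cite{CGGH}, whose paper is our starting point. For deterministic degrees, they showed that the annealed and quenched critical values coincide. For i.i.d.\ degrees, they wrote the pressure as a supremum over all degree distributions, and deduced that the critical value is at most an explicit number $\bb$. They conjectured that equality holds, that the transition precedes the blow-up of the pressure, and that only Curie--Weiss exponents appear \cite[Sections 1.4--1.5]{CGGH}. These three statements are also put forward in their later paper \cite{PRE}, on the basis of an expansion around zero magnetization.

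Such an expansion cannot detect a maximizer far from zero magnetization, so a global analysis is needed. Our contributions are the following:
\begin{itemize}
\item[$\rhd$] We reduce the pressure to a maximum over one real variable, and obtain the exact critical value for i.i.d.\ degrees;
\item[$\rhd$] We list all possible critical behaviors, and show that each of the three statements above is false in general;
\item[$\rhd$] We prove all three for two large classes of degree distributions, and find exactly how far the critical value can be from $\bb$;
\item[$\rhd$] For deterministic degrees, we decide when the quenched and annealed pressures agree, which was also left open in \cite[Section 1.5]{CGGH}.
\end{itemize}

\subsection{Configuration model}
Give $d_i$ half-edges to vertex $i\in[n]$, and let $\ell_n=\sum_i d_i$. As in \cite{CGGH}, vertex $n$ receives one more half-edge if $\ell_n$ is odd. A uniform perfect matching of the half-edges defines a multigraph with edge set $E_n$, the {\em configuration model}. The degrees are either deterministic or i.i.d.\ copies of a random variable $D$. In the latter case, $\E$ also averages over the degrees.

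\subsection{Ising model}
For $\beta>0$, $B\in\R$ and $\sigma\in\{-1,1\}^n$, put $S_n=\sum_i\sigma_i$ and
\[
Z_n(\beta,B)=\sum_\sigma\exp\Big\{\beta\sum_{(i,j)\in E_n}\sigma_i\sigma_j+BS_n\Big\}.
\]
The {\em annealed measure} $\mu_n$ gives $\sigma$ a mass proportional to the expectation of its summand. The {\em annealed pressure} $\lim_n n^{-1}\log\E[Z_n(\beta,B)]$ is denoted by $\phid$ for deterministic degrees and by $\phiD$ for i.i.d.\ degrees. Its right derivative in $B$ is the magnetization $M(\beta,B)$, and $M(\beta)=M(\beta,0)$. The critical values $\bcd$ and $\bcD$ are defined as $\inf\{\beta\colon M(\beta)>0\}$, and we write $\beta_c$ when the setting is clear. For $\beta<\beta_c$, the susceptibility is $\chi(\beta)=\lim_{B\searrow0}M(\beta,B)/B$.

All our formulas involve the same arc of an ellipse. Throughout, we write
\begin{equation}\label{x-def}
t=\tanh\beta,\quad \xi=\sqrt{\cosh\beta},\quad \rho(s)=\frac{\xi}{\sqrt{1+s^2/t}},\quad x_\pm(s)=\rho(s)(1\pm s),
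\end{equation}
for $s\in[-1,1]$. The letters $c,C$ denote positive constants that may change between occurrences.

\subsection{Results for deterministic degrees}
Let $D_n$ be the degree of a uniformly chosen vertex. We need only parts (a) and (b) of \cite[Condition 1.1]{CGGH}:

\begin{cond}[Regularity of the degrees]\label{cond}
$D_n$ converges in distribution to some $D\ge1$, and $\E[D_n]\to\E[D]<\infty$.
\end{cond}

Let $p_k=\pp(D=k)$. Let $K$ be the forward degree, so that $\pp(K=k-1)=kp_k/\E[D]$, and put $\nu=\E[K]\in[0,\infty]$ and $\Gamma(s)=\E[K\min\{1,K^2s^2\}]$.

\begin{theorem}[Pressure and critical behavior: deterministic degrees]\label{thm-det}
Assume Condition \ref{cond}. Then
\begin{equation}\label{Psi}
\phid(\beta,B)=\max_{s\in[-1,1]}\Psi(s),\qquad \Psi(s)=\E\log\big(\e^Bx_+(s)^D+\e^{-B}x_-(s)^D\big).
\end{equation}
For $B\ge0$ there is exactly one non-negative maximizer $s^\star$, and $s^\star<t$. It is positive if and only if $B>0$ or $t\nu>1$. Thus $\bcd=\atanh(1/\nu)$, read as $\infty$ when $\nu\le1$. If $1<\nu<\infty$, then $\chi(\beta)=1+t\E[D]/(1-t\nu)$ for $\beta<\beta_c$, and
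\[
\Gamma(M(\beta))\asymp\beta-\beta_c\quad(\beta\searrow\beta_c),\qquad M(\beta_c,B)\,\Gamma(M(\beta_c,B))\asymp B\quad(B\searrow0).
\]
\end{theorem}

The value of $\bcd$ is \cite[Theorem 1.3]{CGGH}, here without assumptions on the second moment or the maximal degree. We have $\Gamma(s)\asymp s^2$ when $\E[D^4]<\infty$. When $\pp(D\ge k)\asymp k^{1-\tau}$, we have $\Gamma(s)\asymp s^{\tau-3}$ for $\tau\in(3,5)$, and $\Gamma(s)\asymp s^2\log(1/s)$ for $\tau=5$. The resulting exponents are the quenched ones of \cite{DGH}, as found by Taylor expansion in \cite{PRE}. The pressures, however, are different:

\begin{theorem}[Quenched versus annealed pressure]\label{thm-gap}
Assume Condition \ref{cond}, and that $D$ is not constant. If $B=0$ and $\beta\le\bcd$, then $n^{-1}\log Z_n(\beta,B)\to\phid(\beta,B)$ in probability. For all other $\beta>0$ and $B\in\R$, there is a $\delta>0$ such that
\[
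\pp\big(n^{-1}\log Z_n(\beta,B)\le\phid(\beta,B)-\delta\big)\to1.
\]
\end{theorem}

\subsection{Results for i.i.d.\ degrees}
Now let the degrees be i.i.d.\ with $p_k=\pp(D=k)$. We allow $0\le p_0<1$, so as to include the Poisson law. Put
\[
g(x)=\E[x^D],\qquad \nu(x)=\frac{xg''(x)}{g'(x)}.
\]
The function $\nu(x)$ is the mean of the forward degree tilted by $x^K$, and $x\nu'(x)$ is the corresponding variance, so $\nu(x)$ is non-decreasing. The pressure is infinite when $g(\e^{\beta/2})=\infty$ \cite[Proposition 1.4]{CGGH}. We therefore assume that $g$ has radius of convergence $R\in(1,\infty]$, and set $\beta_\infty=2\log R$. If $M$ vanishes on $(0,\beta_\infty)$, we put $\bcD=\beta_\infty$. The upper bound of \cite[Theorem 1.6]{CGGH} is the solution $\bb$ of
\begin{equation}\label{bar}
\tanh(\beta)\,\nu\big(\sqrt{\cosh\beta}\big)=1.
\end{equation}
To cover the case without a solution, we define $\bb=\sup\{\beta\colon\xi<R,\ t\nu(\xi)<1\}$.

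\begin{theorem}[Annealed pressure: i.i.d.\ degrees]\label{thm-press}
If $g(\e^{\beta/2})<\infty$, then
\[
\phiD(\beta,B)=\log\max_{s\in[-1,1]}\Phi(\beta,B,s),\qquad \Phi(\beta,B,s)=\e^Bg(x_+(s))+\e^{-B}g(x_-(s)).
\]
\end{theorem}

For $\beta\in(0,\beta_\infty)$ and $z=s^2\in[0,1]$, define
\begin{equation}\label{H-def}
H(\beta,z)=\frac{g(x_+(s))+g(x_-(s))-2g(\xi)}{2z},\qquad H(\beta,0)=\tfrac12\xi g'(\xi)\big(\nu(\xi)-1/t\big).
\end{equation}
The numerator is even and analytic in $s$ and vanishes at $s=0$. Hence $H$ is real-analytic, also at $z=0$. Our main result is the following.

\begin{theorem}[Critical value: i.i.d.\ degrees]\label{thm-crit}
For each $z\in[0,1]$, the function $H(\cdot,z)$ has at most one zero in $(0,\beta_\infty)$. Call it $b(z)$, and put $b(z)=\beta_\infty$ if there is none. Then $b(0)=\min\{\bb,\beta_\infty\}$, and
\begin{equation}\label{main}
\bcD=\min_{z\in[0,1]}b(z).
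\end{equation}
Moreover, $M(\beta)>0$ for all $\beta\in(\bcD,\beta_\infty)$. If $\bcD<\beta_\infty$, then
\begin{equation}\label{range}
\log\cosh\bb<\bcD\le\bb.
\end{equation}
Conversely, whenever $0<\log\cosh\beta_2<\beta_1\le\beta_2$, there is a bounded $D\ge1$ with $\bcD=\beta_1$ and $\bb=\beta_2$.
\end{theorem}

Thus, when there is a transition, $\bb-\bcD<\log2$, and this constant is optimal. The ratio $\bcD/\bb$ can be arbitrarily small. We next describe the transition itself.

\begin{theorem}[Universality classes: i.i.d.\ degrees]\label{thm-class}
Exactly one of the following holds.
\begin{itemize}
\item[(a)] {\rm No transition:} $\beta_c=\beta_\infty$.
\item[(b)] {\rm First-order transition:} $\beta_c<\beta_\infty$, and $H(\beta_c,z)=0$ for some $z\in(0,1]$. Then $M(\beta_c)>0$, and $\phiD(\cdot,0)$ is not differentiable at $\beta_c$.
\item[(c)] {\rm Continuous transition of type $m$:} $\beta_c=\bb<\beta_\infty$, and the only zero of $H(\beta_c,\cdot)$ in $[0,1]$ is $z=0$, with multiplicity $m\ge1$. Then
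\[
M(\beta)\sim c(\beta-\beta_c)^{\frac1{2m}},\qquad M(\beta_c,B)\sim cB^{\frac1{2m+1}},\qquad \chi(\beta)\sim\frac{c}{\beta_c-\beta},
\]
as $\beta\searrow\beta_c$, $B\searrow0$ and $\beta\nearrow\beta_c$, respectively. Under $\mu_n$ at $(\beta_c,0)$, the variable $S_n/n^{(2m+1)/(2m+2)}$ converges in distribution to a law with density proportional to $\exp(-cx^{2m+2})$.
\end{itemize}
Case {\rm(a)} occurs with $\beta_\infty<\infty$. Case {\rm(b)}, and case {\rm(c)} for every $m\ge1$, occur with bounded $D\ge1$.
\end{theorem}

The Curie--Weiss class is type $1$. The conjectured picture does hold for the standard degree distributions. We call a non-negative sequence {\em log-concave} if its support is an interval and $a_k^2\ge a_{k-1}a_{k+1}$ for all $k$.

\begin{theorem}[Curie--Weiss behavior]\label{thm-CW}
Let $\pp(D\ge3)>0$. Assume that either $(kp_k)_{k\ge1}$ is log-concave, or $D\le8$ almost surely. Then $\bcD=\bb<\beta_\infty$, and the transition is continuous of type $1$.

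The number $8$ is optimal: if $p_9=1-p_2>0$ is small enough, then $\bcD<\bb$ and the transition is of first order.
\end{theorem}

The log-concave class contains the Poisson, binomial, geometric and negative binomial laws. In particular, the Poisson and geometric upper bounds computed in \cite[Section 3.4]{CGGH} are the true critical values.

\subsection{Discussion}
We comment on the mechanism and on the origin of our tools.

\medskip
\paragraph{\bf Why the transition can be discontinuous.}
In the disordered state, a vertex of degree $k$ has weight $(\cosh\beta)^{k/2}$. In a fully ordered state it has the much larger weight $\e^{\beta k/2}$. Large degrees can therefore be absent from the first state and abundant in the second, whereas \eqref{bar} only tests the local stability of the first. Equating the two weights explains the lower bound in \eqref{range}. Tricritical points caused by annealed dilution are familiar from the Blume--Emery--Griffiths model \cite{BEG}, and the limit laws in Theorem \ref{thm-class}(c) appear for generalized Curie--Weiss models in \cite{EN}.

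\medskip
\paragraph{\bf Related methods.}
Writing an annealed partition function as a Gaussian integral is an old device in the physics of regular graphs \cite{BJK}. For constant degrees, our pressure formula is the trigonometric formula of Bencs, Borb\'enyi and Csikv\'ari \cite{BBC} and of Borinsky, Ren and Wiesmann \cite{BRW}. The estimate \eqref{W-max} below is a different form of Can's asymptotics for weighted matchings \cite{Can19}, on which \cite{CGGH} relies. The advantage of our form is that, for fixed $s$, it factorizes over the vertices.

\medskip
\paragraph{\bf Organization of the paper.}
Section \ref{sec-det} contains the matching estimate and the proofs for deterministic degrees. Section \ref{sec-iid} treats i.i.d.\ degrees. The existence claims in Theorems \ref{thm-crit}--\ref{thm-CW} are proved by the examples in Section \ref{sec-ex}.

\section{Deterministic degrees: Proof of Theorems \ref{thm-det} and \ref{thm-gap}}\label{sec-det}

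Two facts are used repeatedly. First, \eqref{x-def} gives
\begin{equation}\label{x-der}
x_\pm'(s)=\rho(s)\,\frac{\pm t-s}{t+s^2}.
\end{equation}
On $[-t,t]$, therefore, $x_+$ increases and $x_-$ decreases, both with range $[\e^{-3\beta/2},\e^{\beta/2}]$. For $|s|>t$, both decrease in $|s|$. Hence all maximizers of $\Psi$ and $\Phi$ lie in $[-t,t]$.

The second fact is the envelope theorem. If $F(y,s)$ and $\partial_yF$ are continuous and $s$ ranges over a compact set, then the right (left) derivative of $\max_sF(y,s)$ is the largest (smallest) value of $\partial_yF$ on the set of maximizers.

\subsection{Weighted matchings}
Take $j$ half-edges with spin $+1$ and $k$ with spin $-1$, where $\ell=j+k$ is even. Let $W(j,k)$ be the mean of $\exp\{\beta\sum_{\{h,h'\}}\sigma_h\sigma_{h'}\}$, where the sum runs over the pairs of a uniform matching. Put $\alpha=\arctan\sqrt t\in(0,\pi/4)$ and
\begin{equation}\label{y-def}
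y_\pm(\theta)=\sqrt{\cosh\beta}\cos\theta\pm\sqrt{\sinh\beta}\sin\theta=\e^{\beta/2}\cos(\theta\mp\alpha).
\end{equation}
The map $s=\sqrt t\tan\theta$ sends $[-\alpha,\alpha]$ onto $[-t,t]$, and turns $y_\pm(\theta)$ into $x_\pm(s)$.

\begin{lemma}[Matching estimate]\label{lem-W}
With $\kappa_\ell=2^\ell/\binom{\ell}{\ell/2}\sim\sqrt{\pi\ell/2}$,
\begin{equation}\label{W-int}
W(j,k)=\frac{\kappa_\ell}{\pi}\int_{-\pi/2}^{\pi/2}y_+(\theta)^jy_-(\theta)^k\,d\theta.
\end{equation}
Moreover, with constants depending only on $\beta$,
\begin{equation}\label{W-max}
W(j,k)\asymp\max_{|s|\le t}x_+(s)^jx_-(s)^k.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\ell\ge2$. Let $Y_\pm=\sqrt{\cosh\beta}\,N_1\pm\sqrt{\sinh\beta}\,N_2$, where $N_1,N_2$ are independent standard normals. Then $\E[Y_\pm^2]=\e^\beta$ and $\E[Y_+Y_-]=\e^{-\beta}$, so Wick's formula gives $\E[Y_+^jY_-^k]=(\ell-1)!!\,W(j,k)$. Polar coordinates yield \eqref{W-int}, since the radius has $\ell$th moment $\ell!!=\kappa_\ell(\ell-1)!!$ and the integrand has period $\pi$.

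We next observe that
\begin{equation}\label{dom}
\text{for every $\theta$ there is an $s\in[-t,t]$ with $|y_+(\theta)|\le x_+(s)$ and $|y_-(\theta)|\le x_-(s)$.}
\end{equation}
Indeed, $|y_\pm|=\e^{\beta/2}\cos a_\pm$, where $a_\pm$ is the distance from $\theta$ to $\pm\alpha$ in $\R/\pi\mathbb Z$. We have $a_++a_-\ge2\alpha$, and every non-negative pair with sum $2\alpha$ comes from a point of $[-\alpha,\alpha]$.

Let $j,k$ be even. The integrand is then $\e^F$, with $F=j\log|y_+|+k\log|y_-|$. By \eqref{dom}, $F$ has a global maximizer $\theta_0\in[-\alpha,\alpha]$. The zeros of $y_+y_-$ cut $\R/\pi\mathbb Z$ into two arcs, on each of which $F''\le-\ell$. Hence the integral is at most $2\sqrt{2\pi/\ell}\,\e^{F(\theta_0)}$. Since $F'(\theta_0)=0$ and $F''\ge-C\ell$ on $[-\pi/4,\pi/4]$, it is at least $c\ell^{-1/2}\e^{F(\theta_0)}$. This proves \eqref{W-max} for even $j,k$.

If $j,k$ are odd, flip the spin of one half-edge. This changes each side of \eqref{W-max} by a factor in $[\e^{-2\beta},\e^{2\beta}]$.
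\end{proof}

\subsection{Pressure and critical behavior: Proof of Theorem \ref{thm-det}}
The parity correction does not affect Condition \ref{cond}, so we take $\ell_n$ even.

\medskip
\paragraph{\bf Step 1: The pressure.}
Let $\ell_\pm$ be the total degree of the vertices with spin $\pm1$. Then $\E[Z_n]=\sum_\sigma\e^{BS_n}W(\ell_+,\ell_-)$. Define $\Psi_n$ as in \eqref{Psi} with $D_n$ in place of $D$, so that
\[
\sum_\sigma\e^{BS_n}x_+(s)^{\ell_+}x_-(s)^{\ell_-}=\e^{n\Psi_n(s)}.
\]
Let $\mathcal G_n$ be a grid of $\ell_n+1$ equally spaced points spanning $[-t,t]$. Since $\log x_\pm$ are Lipschitz on this interval, \eqref{W-max} gives
\begin{equation}\label{grid}
W(\ell_+,\ell_-)\le C\sum_{s\in\mathcal G_n}x_+(s)^{\ell_+}x_-(s)^{\ell_-}.
\end{equation}
Therefore $c\,\e^{n\max\Psi_n}\le\E[Z_n]\le C\ell_n\e^{n\max\Psi_n}$. By Condition \ref{cond} and Scheff\'e's lemma, $\sum_k(k+1)|\pp(D_n=k)-p_k|\to0$. Thus $\Psi_n\to\Psi$ uniformly on $[-t,t]$, which proves \eqref{Psi}.

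\medskip
\paragraph{\bf Step 2: Uniqueness of the maximizer.}
For $B\ge0$ and $s\in(0,1)$ we have $\Psi(s)\ge\Psi(-s)$, strictly if $B>0$. Put $u=\atanh s$, $T=\tanh(B+Ku)$ and $\zeta=T/s$. Differentiation gives
\[
\frac{\Psi'(s)}{\E[D]}=\E\Big[\frac{T}{1+sT}\Big]-\frac{s}{t+s^2}=\frac{st}{(t+s^2)^2}\,J(s),
\]
where
\begin{equation}\label{J}
J(s)=\E\Big[\frac{(t\zeta-1)(1+s^2/t)}{1+s^2\zeta}\Big]=\E\Big[t\zeta-1-\frac{s^2(t\zeta-1)^2}{t(1+s^2\zeta)}\Big].
\end{equation}
By the first form, the integrand is strictly increasing in $\zeta$ for fixed $s$. By the second, it is non-increasing in $s$ for fixed $\zeta$, and strictly decreasing if $t\zeta\ne1$. If $B>0$ or $K\ge2$, then $\zeta$ strictly decreases in $s$, because $K\sinh(2u)<\sinh(2B+2Ku)$. Otherwise $\zeta$ is identically $0$ or $1$.

It follows that $J$ is strictly decreasing. Further, $J(t)<0$, since $T<1$. By monotone convergence, $J(0^+)$ equals $\infty$ if $B>0$, and $t\nu-1$ if $B=0$. This proves the claims on $s^\star$. The envelope theorem gives $M(\beta,B)=\E[\tanh(B+D\atanh s^\star)]$, which identifies $\bcd$.

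\medskip
\paragraph{\bf Step 3: Critical behavior.}
Let $1<\nu<\infty$. In each of the limits to be considered, $s=s^\star>0$ tends to $0$ by uniqueness, so that $M\sim B+\E[D]s$. The equation $J(s)=0$ reads
\[
t\nu-1+\frac ts\,\E[T-\tanh(Ku)]=\frac ts\,\E[Ks-\tanh(Ku)]+\E\Big[\frac{(tT-s)^2}{t(1+sT)}\Big].
\]
The expectation on the left is $B(1+o(1))$. The quantity
\[
Ks-\tanh(Ku)=K\int_0^u\big(\tanh^2(Kv)-\tanh^2v\big)\,dv
\]
vanishes for $K\le1$, and is of order $Ks\min\{1,K^2s^2\}$, uniformly in $K\ge2$. As $\pp(K\ge2)>0$, the first term on the right is of order $\Gamma(s)\ge cs^2$. The last term lies between $0$ and $C(B^2+\Gamma(s))$. Hence
\[
t\nu-1+(t+o(1))B/s\asymp\Gamma(s).
\]
Note that $\Gamma(s)\to0$ and $\Gamma(s)\le\Gamma(2s)\le4\Gamma(s)$. The three claims follow by taking, in turn, $\beta<\beta_c$ fixed, $B=0$, and $\beta=\beta_c$.\qed

\subsection{Quenched versus annealed: Proof of Theorem \ref{thm-gap}}
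If $B=0$ and $\beta\le\beta_c$, then $\phid=\Psi(0)=\log2+\E[D]\log\xi$. The high-temperature expansion gives $Z_n\ge2^n\xi^{\ell_n}$ on every multigraph, and Markov's inequality gives the matching upper bound.

In the remaining cases we may take $B\ge0$, so that $s=s^\star\in(0,t)$. Put $u=\atanh s$ and $\ell=\ell_n$. Let $\tilde\pp$ be the joint law of the spins and the matching that is proportional to the Boltzmann weight. We show that, under $\tilde\pp$, the degrees at the two ends of an edge are correlated. Write $V_n\rightsquigarrow v$ if $\tilde\pp(|V_n-v|>\vep)$ is exponentially small in $n$ for every $\vep>0$.

\medskip
\paragraph{\bf Step 1: The spins.}
Let $r$ be the smallest point in the support of $D$. For a half-edge $h$, let $\sigma_h$ be the spin of its vertex. Let $f_h$ be the indicator that this vertex has degree $r$, centered so that $\sum_hf_h=0$. By \eqref{grid},
\[
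\mu_n\le C\sum_{s'\in\mathcal G_n}\e^{n(\Psi_n(s')-\max\Psi_n)}P_{s'},
\]
where under $P_{s'}$ the spins are independent with means $\tanh(B+d_i\atanh s')$. The terms with $s'$ outside a fixed neighborhood of $s$ (of $\pm s$ if $B=0$) are exponentially small. To the other terms we apply Hoeffding's inequality, after discarding the vertices whose degree exceeds a large constant. By Condition \ref{cond}, these carry an arbitrarily small fraction of the half-edges. With $a=\E[\tanh(B+(K+1)u)]$, we obtain
\begin{equation}\label{spins}
\Big|\frac1\ell\sum_h\sigma_h\Big|\rightsquigarrow a,\qquad \Big|\frac1\ell\sum_hf_h\sigma_h\Big|\rightsquigarrow\frac{rp_r}{\E[D]}\big(a-\tanh(B+ru)\big)>0.
\end{equation}
The last limit is positive because $u>0$ and $D$ is not constant. Also,
\[
0=\frac{\Psi'(s)}{\E[D]}=\frac{a-s}{1-s^2}-\frac s{t+s^2},\qquad\text{so that}\qquad a=\frac{s(1+t)}{t+s^2}.
\]

\medskip
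\paragraph{\bf Step 2: The energy.}
Let $X$ be the number of edges joining opposite spins, so that $\sum_{E_n}\sigma_i\sigma_j=\ell/2-2X$. By the envelope theorem, $\phid$ is differentiable in $\beta$, with derivative $\E[D]\partial_\beta\log\rho=\E[D]\omega/2$, where $\omega=(t^3+s^2)/(t(t+s^2))$. Under $\tilde\pp$, the moment generating function of $\ell/2-2X$ is $\vep\mapsto\E[Z_n(\beta+\vep,B)]/\E[Z_n(\beta,B)]$. Chernoff's bound thus gives $1-4X/\ell\rightsquigarrow\omega$, and
\begin{equation}\label{energy}
\frac4\ell\Big(\frac{\ell_+\ell_-}{\ell}-X\Big)\rightsquigarrow\omega-a^2=\frac{(t^2-s^2)^2}{t(t+s^2)^2}>0.
\end{equation}

\medskip
\paragraph{\bf Step 3: The graph.}
Let $Y=\sum_{\{h,h'\}}f_hf_{h'}$, summed over the matched pairs. This variable does not depend on the spins. Given $(\sigma,X)$, the matching is the image of a fixed one under independent uniform permutations of the plus and the minus half-edges. Let $f_\pm$ be the averages of $f$ over these two sets. Since $\ell_+f_++\ell_-f_-=0$,
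\begin{align*}
\tilde\E[Y\mid\sigma,X]&=\frac{\ell_+-X}2f_+^2+\frac{\ell_--X}2f_-^2+Xf_+f_-+O(1)\\
&=\frac{(f_+-f_-)^2}2\Big(\frac{\ell_+\ell_-}\ell-X\Big)+O(1).
\end{align*}
Moreover, $\sum_hf_h\sigma_h=2(f_+-f_-)\ell_+\ell_-/\ell$. By \eqref{spins} and \eqref{energy}, there is a $c_0>0$ such that the conditional mean exceeds $2c_0n$ outside an event of exponentially small probability. A transposition changes $Y$ by at most $4$. The Azuma--Hoeffding inequality for permutations therefore gives $\tilde\pp(Y\le c_0n)\le\e^{-2\delta n}$, for some $\delta>0$ and all large $n$.

Under $\pp$, instead, $\E[Y]=O(1)$, and the same inequality gives $\pp(Y\le c_0n)\to1$. Since $\E[Z_n;Y\le c_0n]=\E[Z_n]\,\tilde\pp(Y\le c_0n)$, Markov's inequality completes the proof.\qed

\section{Proofs for i.i.d.\ degrees}\label{sec-iid}

\subsection{The pressure: Proof of Theorem \ref{thm-press}}
Let $\ell_\pm$ be computed before the parity correction. The additional half-edge changes the right-hand side of \eqref{W-max} by a bounded factor, so
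\[
\E[Z_n]\asymp\sum_\sigma\e^{BS_n}\,\E\Big[\max_{|s|\le t}x_+(s)^{\ell_+}x_-(s)^{\ell_-}\Big].
\]
Fixing $s$ and using independence gives $\E[Z_n]\ge c\,\Phi(\beta,B,s)^n$. For the upper bound, take a partition $-t=s_0<\dots<s_N=t$. By the monotonicity of $x_\pm$, the maximum is at most $\sum_ix_+(s_i)^{\ell_+}x_-(s_{i-1})^{\ell_-}$. Hence
\[
\E[Z_n]\le C\sum_{i=1}^N\big(\e^Bg(x_+(s_i))+\e^{-B}g(x_-(s_{i-1}))\big)^n.
\]
Let $n\to\infty$, and then refine the partition, using the uniform continuity of $g$ on $[0,\e^{\beta/2}]$.\qed

\subsection{The critical value: Proof of Theorem \ref{thm-crit}}
The following lemma rules out a return to the disordered phase as $\beta$ increases.

\begin{lemma}[Single crossing]\label{lem-cross}
Fix $z\in[0,1]$. Then $H(\beta,z)<0$ for small $\beta$, and $\partial_\beta H(\beta,z)>0$ whenever $H(\beta,z)=0$.
\end{lemma}

\begin{proof}
As $\beta\searrow0$, we have $H(\beta,z)\to(p_0-1)/z$ for $z>0$, and $H(\beta,0)\to-\infty$. Next, write $H=\sum_{k\ge1}p_k\xi^kh_k$, where
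\begin{equation}\label{hk}
h_k=\frac1z\Big[\frac{(1+s)^k+(1-s)^k}{2(1+z/t)^{k/2}}-1\Big]\quad(z>0),\qquad h_k=\frac k2\Big(k-1-\frac1t\Big)\quad(z=0).
\end{equation}
In both cases $\partial_\beta h_k>0$. Moreover, $h_k\ge0$ implies $h_{k+1}\ge0$. This is clear for $z=0$. For $z>0$, it holds because the $k$th power mean of $1+s$ and $1-s$ increases with $k$.

If $H=0$, there is thus a $k_0$ with $(k-k_0)h_k\ge0$ for all $k\ge1$. Since $\e^{\beta/2}<R$, we may differentiate termwise. Subtracting $tk_0H/2=0$ from the result, we find
\[
\partial_\beta H=\sum_{k\ge1}p_k\xi^k\Big(\frac t2(k-k_0)h_k+\partial_\beta h_k\Big)>0.\qedhere
\]
\end{proof}

By Lemma \ref{lem-cross}, $b(z)$ is well defined, and $H(\beta,z)$ has the sign of $\beta-b(z)$ on $(0,\beta_\infty)$. As $H$ is continuous, so is $b\colon[0,1]\to(0,\beta_\infty]$, and its minimum is attained. The value of $b(0)$ follows from \eqref{H-def}.

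Put $f=\log\Phi$. Then
\begin{equation}\label{f}
f(\beta,0,s)=\log\big(2g(\xi)+2s^2H(\beta,s^2)\big),\qquad \partial_Bf=\tanh\Big(B+\frac12\log\frac{g(x_+)}{g(x_-)}\Big).
\end{equation}
By the envelope theorem, $M(\beta)>0$ precisely when $f(\beta,0,\cdot)$ has a positive maximizer, that is, when $H(\beta,z)\ge0$ for some $z>0$. This fails for $\beta<\min b$ and holds for $\beta\in(\min b,\beta_\infty)$. We have proved \eqref{main}, the positivity of $M$, and the upper bound in \eqref{range}. For later use, the choice $s=t$ shows that, for $\beta<\beta_\infty$,
\begin{equation}\label{suff}
g(\e^{\beta/2})>2g(\sqrt{\cosh\beta})\quad\Longrightarrow\quad\beta_c<\beta.
\end{equation}

We turn to the lower bound. From now on, $\lambda=1/t>1$. By \eqref{x-der},
\begin{equation}\label{Phi-der}
\partial_s\Phi(\beta,0,s)=\frac{\rho}{1+\lambda z}\Big[g'(x_+)-g'(x_-)-\lambda s\big(g'(x_+)+g'(x_-)\big)\Big].
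\end{equation}
Suppose that $M(\beta)>0$. Then \eqref{Phi-der} vanishes at some $s=\tanh u\in(0,t]$. Since $x_+/x_-=\e^{2u}$ and $x_+\le\e^{\beta/2}$,
\[
\lambda s=\tanh\Big(\frac12\int_{x_-}^{x_+}\nu(x)\frac{dx}x\Big)\le\tanh\big(u\,\nu(\e^{\beta/2})\big)\le s\max\{1,\nu(\e^{\beta/2})\}.
\]
We conclude that, for $\beta<\beta_\infty$,
\begin{equation}\label{nec}
M(\beta)>0\quad\Longrightarrow\quad\tanh(\beta)\,\nu(\e^{\beta/2})\ge1.
\end{equation}
If $\beta_c<\beta_\infty$, the last inequality holds at $\beta_c$ by continuity. Define $\beta'>\beta_c$ by $\cosh\beta'=\e^{\beta_c}$. Then $\tanh(\beta')\nu(\sqrt{\cosh\beta'})>1$, so $\bb<\beta'$. This proves \eqref{range}. The converse statement is Example \ref{ex-range}.\qed

\subsection{Universality classes: Proof of Theorem \ref{thm-class}}
Let $\beta_c<\beta_\infty$. By \eqref{main}, $\max_zH(\beta_c,z)=0$. If the maximum is attained only at $z=0$, then $\beta_c=b(0)=\bb$, and this zero has finite multiplicity by analyticity. So the three cases are exhaustive and mutually exclusive.

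In case (b), $\sqrt z$ is a positive maximizer at $\beta_c$, whence $M(\beta_c)>0$. By \eqref{f} and Lemma \ref{lem-cross}, the right derivative of $\phiD(\cdot,0)$ at $\beta_c$ exceeds the left one by at least $z\,\partial_\beta H(\beta_c,z)/g(\xi)>0$. We now treat case (c).

\medskip
\paragraph{\bf Step 1: Critical exponents.}
Put $\vep=\beta-\beta_c$, and let $\eta=\xi g'(\xi)/g(\xi)$, evaluated at $\beta_c$. By \eqref{f} and Lemma \ref{lem-cross}, near $(\vep,B,s)=0$,
\[
\partial_sf=\vep sA_1-s^{2m+1}A_2+BA_3,\qquad \partial_Bf=(1+o(1))B+(\eta+o(1))s,
\]
where the $A_i$ are analytic and positive at the origin. Since $0$ is the only maximizer at $(\beta_c,0)$, all maximizers tend to $0$ as $(\vep,B)\to0$.

For $B=0<\vep$, the maximizers are non-zero, so they satisfy $s^{2m}=\vep A_1/A_2$. For $\vep=0<B$, they satisfy $s^{2m+1}=BA_3/A_2$. In both cases $M\sim\eta|s|$, which gives the first two asymptotics. For $\vep<0=B$, the maximizer $0$ is unique and non-degenerate. The implicit function theorem then gives $\chi(\beta)=1+A_3^2/(|\vep|A_1)$, with the $A_i$ evaluated at $(\vep,0,0)$.

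\medskip
\paragraph{\bf Step 2: The limit law.}
Fix $\beta=\beta_c$ and drop it from the notation. Put $\gamma=1/(2m+2)$ and $B_n=hn^{\gamma-1}$, where $h\in\R$. The moment generating function of $n^{\gamma-1}S_n$ at $h$ is $\E[Z_n(B_n)]/\E[Z_n(0)]$. Let $\ell'$ be the total degree after the parity correction. By \eqref{W-int},
\[
\E[Z_n(B)]=\frac1\pi\int_{-\pi/2}^{\pi/2}\E\Big[\sum_\sigma\kappa_{\ell'}\,y_{\sigma_n}(\theta)^{\ell'-\ell_n}\prod_{i\in[n]}\e^{B\sigma_i}y_{\sigma_i}(\theta)^{d_i}\Big]d\theta.
\]
For $\alpha\le|\theta|\le\pi/2$ we have $g(|y_+|)+g(|y_-|)<\Phi(0,0)$. Indeed, \eqref{dom} gives the weak inequality, and equality would force $|y_+|=|y_-|=\xi$, that is, $\theta=0$. Since $\kappa_{\ell'}\le C(1+\ell_n)$ and $g'(\e^{\beta/2})<\infty$, this range of $\theta$ contributes $O(\e^{-cn}\Phi(0,0)^n)$ for small $B$.

For $|\theta|\le\alpha$ and $s=\sqrt t\tan\theta$, the integrand equals $\Phi(B,s)^nr_n(B,s)$. Here $r_n$ is the mean of $\kappa_{\ell'}x_{\sigma_n}(s)^{\ell'-\ell_n}$ when the pairs $(d_i,\sigma_i)$ are i.i.d., with the mass of $(k,\pm1)$ proportional to $p_k\e^{\pm B}x_\pm(s)^k$. These laws have uniform exponential tails, and $r_n\asymp\sqrt n$ uniformly in $|s|\le t$ and $|B|\le1$.

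Furthermore, $r_n(B,s)/r_n(0,0)\to1$ when $n\to\infty$ and $(B,s)\to0$. To see this, note that $\kappa_{\ell'}/\sqrt n\to\sqrt{\pi\eta/2}$ in $L^1$, and that $x_\pm(s)\to\xi$. The probability that $\ell_n$ is odd tends to $1/2$ if $D$ takes both parities, and does not depend on $(B,s)$ otherwise.

By \eqref{f}, $f(0,s)-f(0,0)\sim-as^{2m+2}$ as $s\to0$, for some $a>0$, and this difference is at most $-cs^{2m+2}$ on $[-t,t]$. Also, $f(B,s)-f(0,s)=\eta Bs+O(B^2+|Bs^3|)$. Substituting $s=n^{-\gamma}v$ and using $nB_n^2\to0$, we obtain by dominated convergence that
\[
\frac{\E[Z_n(B_n)]}{\E[Z_n(0)]}\longrightarrow\frac{\int_\R\exp(-av^{2m+2}+\eta hv)\,dv}{\int_\R\exp(-av^{2m+2})\,dv}.
\]
This holds for every $h$, and so proves the limit law. The existence claims are Examples \ref{ex-29}, \ref{ex-multi} and \ref{ex-none}.\qed

\subsection{Curie--Weiss behavior: Proof of Theorem \ref{thm-CW}}
Put $a_L=(L+1)p_{L+1}$ and $\mu_j=\sum_La_L\rho^L\binom Lj$, so that $g'(x_\pm)=\sum_j\mu_j(\pm s)^j$. Then \eqref{Phi-der} becomes
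\[
\partial_s\Phi(\beta,0,s)=\frac{2\rho s}{1+\lambda z}\,Q(z),\qquad Q(z)=\sum_{j\ge0}(\mu_{2j+1}-\lambda\mu_{2j})z^j.
\]
Note that $\mu_j$ depends on $z$ through $\rho$. It suffices to find a $\beta\in[\beta_c,\beta_\infty)$ for which
\begin{equation}\label{goal}
Q(z)\le-cz\qquad\text{for all }z\in[0,t^2].
\end{equation}
Indeed, integration then gives $H(\beta,z)\le-cz$ on $[0,t^2]$. Since $\Phi$ decreases on $[t,1]$, we also get $H(\beta,z)<0$ on $(0,1]$. As $\beta\ge\beta_c$, this forces $\beta=b(0)=\beta_c$, and we are in case (c) with $m=1$.

For log-concave laws, we use a lemma that goes back to Hoggar \cite{Hog} for finite sequences. We give a proof that covers infinite ones.

\begin{lemma}[Binomial moments]\label{lem-lc}
If $(w_L)_{L\ge0}$ is log-concave and has all moments finite, then $\mu_j=\sum_Lw_L\binom Lj$ is log-concave in $j$.
\end{lemma}

\begin{proof}
Let $(\Sigma w)_k=\sum_{L\ge k}w_L$. On the support of $w$, the ratio $(\Sigma w)_k/w_k=\sum_{i\ge0}w_{k+i}/w_k$ is non-increasing. Hence $(\Sigma w)_{k+1}/(\Sigma w)_k=1-w_k/(\Sigma w)_k$ is non-increasing, and $\Sigma$ preserves log-concavity.

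Now $\mu_j=(\Sigma^{j+1}w)_j$. With $v=\Sigma^{j+2}w$, we get $\mu_{j+1}=v_{j+1}$, $\mu_j=v_j-v_{j+1}$ and $\mu_{j-1}=v_{j-1}-2v_j+v_{j+1}$. Thus $\mu_j^2-\mu_{j-1}\mu_{j+1}=v_j^2-v_{j-1}v_{j+1}\ge0$.
\end{proof}

\paragraph{\bf Log-concave degrees.}
We first check that $\beta_c<\beta_\infty$. If $R=\infty$, then $\lim_{x\to\infty}\nu(x)\ge2$, so $\bb<\infty$. If $R<\infty$, then $a_{L+1}/a_L$ decreases to $1/R$, so $a_LR^L$ is eventually non-decreasing. Hence $g(R)=\infty$, and \eqref{suff} applies to $\beta$ close to $\beta_\infty$.

Take $\beta=\beta_c$, so that $\lambda\ge\nu(\xi)\ge\nu(\rho)$. Lemma \ref{lem-lc} and $\mu_1/\mu_0=\nu(\rho)$ give $\mu_{2j+1}\le\nu(\rho)\mu_{2j}$. Thus every term of $Q$ is non-positive. If at least two of the $a_L$ are positive, then $\nu'>0$, and the term $j=0$ is at most $\mu_0(\nu(\rho)-\nu(\xi))\le-cz$. If only one $a_L$ is positive, then $2\le L\le\lambda$, and the term $j=1$ equals $a_L\rho^L\big(\binom L3-\lambda\binom L2\big)z\le-cz$. This proves \eqref{goal}.

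\medskip
\paragraph{\bf Degrees at most $8$.}
Here $R=\infty$ and $\bb<\infty$. Take $\beta=\bb$, so that $\lambda=\nu(\xi)\in(1,7]$ and $\sum_La_L\xi^L(L-\lambda)=0$. For $L\le7$ and $j\ge2$ we have $\binom L{2j+1}\le\binom L{2j}$. Hence
\[
Q(z)\le\sum_{L=0}^7a_L\rho^L(L-\lambda-e_Lz),\qquad e_L=\lambda\binom L2-\binom L3.
\]
Put $q=1/2$ if $\lambda\le2$, and $q=1$ otherwise. Since $\rho^L(1+\lambda z)^{L/2}=\xi^L$, the sum $\sum_La_L\rho^L(L-\lambda)(1+\lambda z)^{L/2-q}$ vanishes. Subtracting it gives
\[
Q(z)\le-\sum_{L=0}^7a_L\rho^L(\Delta_L+e_Lz),\qquad \Delta_L=(L-\lambda)\big[(1+\lambda z)^{L/2-q}-1\big].
\]
The choice of $q$ ensures that $\Delta_L\ge0$ for $L\le2$, and clearly $e_L\ge0$ there, with $e_2=\lambda$. Some $a_L$ with $L\ge2$ is positive. So \eqref{goal} follows once we show that $\Delta_L+e_Lz\ge cz$ for $3\le L\le7$. There are three cases.

If $\lambda\le2$, then Bernoulli's inequality and $\lambda(2L-\lambda)\ge2L-1$ give
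\[
\Delta_L+e_Lz\ge\frac{L-1}2\Big[\lambda(2L-\lambda)-\frac{L(L-2)}3\Big]z\ge\frac{L-1}6\,(8L-3-L^2)\,z,
\]
and $8L-3-L^2>0$ for $3\le L\le7$.

If $2<\lambda\le L$, then $\Delta_L\ge0$ and $e_L=\binom L2\big(\lambda-\frac{L-2}3\big)>0$.

If $L<\lambda\le7$, we use that $\lambda z\le t<1$. For $L=3,4,5,6$, the bracket in $\Delta_L$ is at most $\frac12,1,3,3$ times $\lambda z$, respectively. Hence $-\Delta_L/(\lambda z)\le2,3,6,3$. On the other hand, $e_L/\lambda\ge\binom L2-\binom L3/L=\frac83,5,8,\frac{35}3$, which is larger in each case.

This proves \eqref{goal}. The optimality of $8$ is Example \ref{ex-29}.\qed

\subsection{Examples: Proof of the existence claims}\label{sec-ex}
The function $H$ is linear in $g$, and only its sign and its zeros matter. We may thus leave $g$ unnormalized.

\begin{example}[Degrees $2$ and $9$]\label{ex-29}
Take $\beta=\bb$. Expanding \eqref{hk} gives
\[
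\partial_zh_k\big|_{z=0}=\frac k{24}\big[(k-1)(k-2)(k-3)-6\lambda k(k-1)+3\lambda^2(k+2)\big].
\]
Let $\nu_j$ be the $j$th factorial moment of the law proportional to $(a_L\xi^L)_{L\ge0}$, so that $\nu_1=\lambda$. Summing over $k$,
\[
\partial_zH(\bb,0)=\frac{\xi g'(\xi)}{24}\big[\nu_3-6\lambda\nu_2+3\lambda^3-3\lambda^2\big].
\]
When $D\in\{2,9\}$, this law lives on $\{1,8\}$, so $\nu_2=8(\lambda-1)$ and $\nu_3=48(\lambda-1)$. The bracket then equals $3(\lambda-1)(\lambda^2-16\lambda+16)$, which is positive for $1<\lambda<8-4\sqrt3$.

As $p_9\searrow0$, we have $\nu(x)\to1$ for each $x$, so $\bb\to\infty$ and $\lambda\searrow1$. For small $p_9>0$, therefore, $H(\bb,z)>0$ for some $z>0$. Hence $\beta_c<\bb$, and the transition is of first order.
\end{example}

\begin{example}[All pairs allowed by \eqref{range}]\label{ex-range}
Let $0<\log\cosh\beta_2<\beta_1\le\beta_2$, and put $\xi_2=\sqrt{\cosh\beta_2}$. Fix an integer $L>\coth\beta_2$, and let $g_0(x)=(1+vx)^{L+1}-1$, for which $\nu(x)=Lvx/(1+vx)$. Choose $v>0$ so that $\nu(\xi_2)=\coth\beta_2$. By the log-concave case of Theorem \ref{thm-CW}, $g_0$ has $\beta_c=\bb=\beta_2$. This settles the case $\beta_1=\beta_2$.

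For $\beta_1<\beta_2$ and large $k$, let
\[
g_1(x)=\frac x{\xi_2}+\frac{(x/\xi_2)^k}{k\big((k-1)\tanh\beta_2-1\big)}.
\]
By \eqref{hk}, $g_1$ also has $H(\beta_2,0)=0$. Since $\sqrt{\cosh\beta_1}<\xi_2<\e^{\beta_1/2}$, criterion \eqref{suff} shows that its critical value is below $\beta_1$ when $k$ is large.

Every convex combination of $g_0$ and $g_1$ has $\bb=\beta_2$. Along this segment, $\max_zH(\beta_1,z)$ moves continuously from a negative to a positive value. Where it vanishes, $\beta_c=\beta_1$.
\end{example}

\begin{example}[Continuous transitions of every type]\label{ex-multi}
Fix $m\ge1$, and take $\beta=\frac14\log2$, for which $\alpha=\pi/8$. For a function $G$, put
\[
\mathcal LG(\theta)=G(\cos(\theta-\alpha))+G(\cos(\theta+\alpha))-2G(\cos\alpha).
\]
If $g(x)=G(\e^{-\beta/2}x)$, then by \eqref{y-def}, $\mathcal LG(\theta)=2zH(\beta,z)$ with $z=t\tan^2\theta$. It thus suffices to find an odd polynomial $G$ with non-negative coefficients such that
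\begin{equation}\label{LG}
-\mathcal LG(\theta)\asymp\theta^{2m+2}\qquad\text{on }[-\alpha,\alpha].
\end{equation}
Indeed, $H(\beta,\cdot)$ then has a zero of multiplicity $m$ at $0$, and is negative on $(0,t^2]$, hence on $(0,1]$. So $\beta=\beta_c$, and the type is $m$.

The key observation is that $\arcsin(\cos v)=\pi/2-|v|$ for $|v|\le\pi$, so that
\[
\mathcal L\arcsin=0\qquad\text{on }[-\alpha,\alpha].
\]
All odd Taylor coefficients of $\arcsin$ are positive, which leaves room to perturb this flat profile.

Let $V_j(\theta)=\int_0^\theta\sin^{2j+1}v\,dv\sim\theta^{2j+2}/(2j+2)$. This is a linear combination of the functions $\cos(k\theta)-1$ with $k$ odd. The Chebyshev polynomials satisfy $\mathcal LT_k=2\cos(k\alpha)(\cos(k\theta)-1)$, and $\cos(k\pi/8)\ne0$ for odd $k$. Hence there are odd polynomials $P_j$ with $\mathcal LP_j=V_j$. Fix $\vep>0$ so small that all odd coefficients of $\arcsin-\vep P_m$ are positive.

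Let $U_N$ be the Taylor polynomial of $\arcsin$ of degree $2N+1$. The Taylor series converges uniformly on the closed unit disc. Therefore $\mathcal LU_N\to0$ uniformly on $[-\alpha,\alpha]$, and also on a small complex disc around $\theta=0$. In particular, each Taylor coefficient of the even function $\mathcal LU_N$ tends to $0$. Solving a triangular linear system, we find $c_{N,j}\to0$ such that
\[
G_N=U_N+\sum_{j=0}^{m-1}c_{N,j}P_j\qquad\text{satisfies}\qquad\mathcal LG_N(\theta)=O(\theta^{2m+2})\quad(\theta\to0).
\]
By the maximum principle on the disc, and by uniform convergence outside it, $\mathcal LG_N(\theta)/\theta^{2m+2}\to0$ uniformly on $[-\alpha,\alpha]$. For large $N$, the polynomial $G=G_N-\vep P_m$ thus has non-negative coefficients and satisfies \eqref{LG}.
\end{example}

\begin{example}[Blow-up without a transition]\label{ex-none}
Let $p_k$ be proportional to $k^{-4}R^{-k}$ for $k\ge3$. Then $\nu(R)=\sum_{k\ge3}(k-1)k^{-3}/\sum_{k\ge3}k^{-3}$ is finite and does not depend on $R$. For $R>1$ close enough to $1$, we have $\tanh(\beta_\infty)\nu(R)<1$. By \eqref{nec}, $M(\beta)=0$ for all $\beta<\beta_\infty$, while the pressure is infinite for $\beta>\beta_\infty$.
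\end{example}

\end{document}
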